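\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf Classification of the non-negative solutions to a reaction-diffusion equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all the non-negative distributional solutions to
$$
\partial_tu=\Delta u^m+|x|^{-2}u^p, \qquad (x,t)\in\real^N\times(0,T),
$$
for $1\leq p<m$ and $N\geq3$, with no assumption of symmetry, boundedness or growth. A solution is determined by its initial trace, which is a Radon measure, and by its \emph{ignition time}, at which a logarithmic singularity appears at the origin. The admissible traces and the maximal existence times are exactly those of the porous medium equation. The Cauchy problem has a continuum of solutions if the trace satisfies an explicit flatness condition at the origin, and a single solution otherwise. We also prove that the singularity has a universal form and determine the exact basin of attraction of the self-similar solution found by Iagar and S\'anchez.
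\end{abstract}

\section{Introduction}

This paper describes the whole set of non-negative solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{-2}u^p \qquad {\rm in} \ Q_T=\real^N\times(0,T),
\end{equation}
where $1\leq p<m$, $N\geq3$ and $0<T\leq\infty$.

When $m=p=1$, the solvability of such an equation depends on the constant in front of the potential, as Baras and Goldstein \cite{BG84} showed. The same happens for $p=m>1$ \cite{IS20}. The range $1\leq p<m$ was considered by Iagar and S\'anchez \cite{IS23}. Their main theorem gives a unique radially symmetric, compactly supported self-similar solution
$$
U(x,t)=f(|x|t^{-1/2}).
$$
Its profile is continuous and non-increasing on $(0,\infty)$, is positive exactly on a bounded interval $(0,\xi_0)$, and satisfies
\begin{equation}\label{beh.f}
f(\xi)\sim\left[a_*\ln\frac1\xi\right]^{1/(m-p)} \quad {\rm as} \ \xi\to0, \qquad a_*=\frac{m-p}{m(N-2)}.
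\end{equation}
They deduce that at least one solution exists for each bounded, compactly supported initial condition. They leave three problems open: uniqueness (which they expect to hold) and comparison, the instantaneous formation of a singularity at $x=0$, and the large time behavior. From \cite{IS23} we use only the existence of $U$ and the properties of $f$ just listed.

More is known for the weaker weights $|x|^\sigma$, $-2<\sigma<0$, for which bounded data produce bounded solutions. If $1<p<p_G=1-\sigma(m-1)/2$, a self-similar solution issues from zero \cite{IMS}. The work closest to ours is that of Iagar and Lauren\c{c}ot \cite{IL25}. For $N\geq3$ and data in $L^1\cap L^\infty$, they prove a comparison principle when $p\geq p_G$, and also when $1<p<p_G$ if the data are positive near the origin. In the latter range they obtain convergence to self-similarity for compactly supported data. Regular weights are treated in \cite{ILS25}, and exponents above the Fujita one in \cite{BBM26}. These results do not include $\sigma=-2$, where $p_G=m$ and solutions become unbounded.

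Families of solutions indexed by a time delay are familiar for sublinear sources $p<1$; see Aguirre and Escobedo \cite{AE86} and de Pablo and V\'azquez \cite{dPV90}. Recently, Loayza and Majdoub \cite{LM26} classified the solutions for $m=1$, $0<p<1$, $-2<\sigma<0$ and continuous data vanishing at infinity. In their problem, uniqueness fails only for the zero datum.

Our model for a complete theory is the one for the porous medium equation (PME) $\partial_tu=\Delta u^m$, due to Aronson and Caffarelli, B\'enilan, Crandall and Pierre, and Dahlberg and Kenig \cite{AC83,BCP84,DK84,DK93,Pi82}. See \cite{GMPS} for an extension to rough densities and \cite{AdB91,IMSa} for initial traces with non-singular sources. Write $B_R=B(0,R)$ and $d=N+2/(m-1)$. For a non-negative Radon measure $\mu$ on $\real^N$, let $T(\mu)\in[0,\infty]$ be the maximal existence time of a non-negative solution to the PME with initial trace $\mu$. Then
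\begin{equation}\label{Tmu}
T(\mu)>0\iff\limsup_{R\to\infty}R^{-d}\mu(B_R)<\infty, \qquad T(\mu)=\infty\iff\mu(B_R)=o(R^d).
\end{equation}

\medskip

\noindent\textbf{Main results.} We work in the largest class in which Eq. \eqref{eq1} makes sense in distributions. It contains the weak solutions of \cite{IS23}.

\begin{definition}\label{def.sol}
A \emph{solution} in $Q_T$ is a function $u\geq0$ such that $u^m$, $|x|^{-2}u^p\in L^1_{\loc}(Q_T)$ and \eqref{eq1} holds in $\mathcal D'(Q_T)$. It has \emph{initial trace} $\mu$ if $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$ for every $\varphi\in C_c(\real^N)$.
\end{definition}

We shall prove that every solution has a representative which is continuous for $x\neq0$ and belongs to $C((0,T);L^1_{\loc}(\real^N))$. We always use this representative, and pointwise statements refer to $x\neq0$.

For $s\in[0,\infty]$, let $U_s(x,t)=U(x,t-s)$ if $t>s$ and $U_s(x,t)=0$ otherwise. The integrals of $U(t)$ and $U^m(t)$ are multiples of $t^{N/2}$, and that of $|x|^{-2}U^p(t)$ is a multiple of $t^{N/2-1}$. Hence each $U_s$ is a solution with zero trace. We define the \emph{ignition time} of a solution $u$ in $Q_T$ as
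$$
\tau(u)=\min\{s\in[0,T]: u\geq U_s \ {\rm in} \ Q_T\}.
$$
Theorem \ref{th.sing} below characterizes it without reference to $U$. Our main result is the following.

\begin{theorem}\label{th.class}
Let $1\leq p<m$ and $N\geq3$.
\begin{enumerate}
\item[(a)] Every solution in $Q_T$ has an initial trace $\mu$, and $T\leq T(\mu)$.
\item[(b)] Let $T(\mu)>0$. There is $\tau_*(\mu)\in[0,T(\mu)]$ such that, for every $T\in(0,T(\mu)]$, the map $u\mapsto\tau(u)$ is a bijection from the set of solutions in $Q_T$ with trace $\mu$ onto $[0,\min\{\tau_*(\mu),T\}]$. Each of these solutions extends to $Q_{T(\mu)}$.
\item[(c)] Two solutions $u$, $v$ in $Q_T$ with traces $\mu_u$, $\mu_v$ satisfy $v\leq u$ if and only if $\mu_v\leq\mu_u$ and $\tau(v)\geq\tau(u)$.
\end{enumerate}
\end{theorem}

In particular, the uniqueness theorem of \cite{IS23} holds without radial symmetry, and self-similarity can be replaced by the vanishing of the trace.

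\begin{corollary}\label{cor.ss}
The solutions in $Q_\infty$ with zero trace are exactly the $U_s$, $s\in[0,\infty]$. Taking the trace is a bijection from the non-trivial solutions of the form $u(x,t)=g(x/\sqrt t)$ onto the non-negative Radon measures (zero included) such that $\mu(RE)=R^N\mu(E)$ for all $R>0$ and all Borel sets $E$. Among these self-similar solutions, only $U$ has a compactly supported profile.
\end{corollary}

Uniqueness for the Cauchy problem amounts to $\tau_*(\mu)=0$. To decide when this holds, we call $\mu$ \emph{flat} if there are $C$, $a$, $r_0>0$ such that, for all $0<r\leq r_0$,
\begin{equation}\label{flat}
\begin{aligned}
&\sup_{|x|\leq r}\mu(B(x,r^\nu))\leq Cr^{\nu d}, \quad \nu=\frac{m-1}{p-1}, &&\quad{\rm if} \ p>1,\\
&\mu(B_r)\leq e^{-a/r^2}, &&\quad{\rm if} \ p=1.
\end{aligned}
\end{equation}
The first condition says that the averages of $\mu$ on these balls are $O(r^{2/(p-1)})$.

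\begin{theorem}\label{th.flat}
Let $T(\mu)>0$. Then $\tau_*(\mu)>0$ if and only if $\mu$ is flat. Thus, for any $0<T\leq T(\mu)$, there is exactly one solution in $Q_T$ with trace $\mu$ if $\mu$ is not flat, and there is a continuum of them if it is.
\end{theorem}

For instance, data equal to $|x|^s$ near the origin give uniqueness if and only if $p=1$ or $s<2/(p-1)$. Uniqueness fails for all data vanishing near the origin. The last two theorems settle the other two problems raised in \cite{IS23}.

\begin{theorem}\label{th.sing}
Let $u$ be a solution in $Q_T$. If $0<t<\tau(u)$, then $u(x,t)\to0$ as $x\to0$. If $\tau(u)<t<T$, then
$$
u(x,t)\sim\left[a_*\ln\frac1{|x|}\right]^{1/(m-p)} \qquad {\rm as} \ x\to0.
$$
\end{theorem}

\begin{theorem}\label{th.asympt}
Let $u$ be a solution in $Q_\infty$ with trace $\mu$. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}u(\sqrt t\,\xi,t)=f(|\xi|) \qquad {\rm for \ all} \ \xi\neq0
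\end{equation}
if and only if $u\not\equiv0$ and $\mu(B_R)=o(R^N)$ as $R\to\infty$. In this case the convergence is locally uniform in $\real^N\setminus\{0\}$ and holds in $L^r_{\loc}(\real^N)$ for all $r<\infty$. If $u\not\equiv0$ and $\mu$ is a bounded, compactly supported function, then $t^{-N/2}\|u(t)-U(t)\|_1=O(1/t)$.
\end{theorem}

\noindent\textbf{Structure of the paper.} Section \ref{sec.local} proves continuity and Kato's inequality for distributional solutions. Section \ref{sec.trace} constructs the trace and gives a weighted $L^1$ estimate for the difference of two solutions. The existence and uniqueness parts of Theorem \ref{th.class} occupy Sections \ref{sec.exist} and \ref{sec.uniq}. The main difficulty is that, after ignition, the weighted estimate has a coefficient of order $1/t$, so that Gronwall's lemma does not yield uniqueness. We lower this coefficient below the critical size by a sliding argument. Theorem \ref{th.flat} is proved in Section \ref{sec.flat} and Theorems \ref{th.sing} and \ref{th.asympt} in Section \ref{sec.asympt}. Some comments close the paper.

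\section{Distributional solutions. Local analysis}\label{sec.local}

Throughout the paper,
$$
q=\frac pm, \qquad \beta=\frac1{N(m-1)+2}, \qquad \alpha=N\beta, \qquad {\rm so \ that} \quad \alpha(m-1)=1-2\beta.
$$
We fix a smooth function $0\leq\chi\leq1$ with $\chi=1$ on $B_1$ and support in $B_2$. A \emph{time cut-off} is a function $\zeta=\zeta_0^L$, with $0\leq\zeta_0\in C_c^\infty$ and an integer $L\geq m/(m-1)$. It satisfies $|\zeta'|\leq C\zeta^{1/m}$.

For $F=0$, part (i) of the next lemma is due to Dahlberg and Kenig \cite{DK93}. Integrating in time to get an elliptic inequality is a classical device in that theory.

\begin{lemma}\label{lem.local}
Let $\Omega\subset\real^N$ be open, $I$ an open interval, and let $0\leq u\in L^m_{\loc}(\Omega\times I)$ satisfy
\begin{equation}\label{eqF}
\partial_tu=\Delta u^m+F \quad {\rm in} \ \mathcal D'(\Omega\times I), \qquad 0\leq F\leq K(1+u^p).
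\end{equation}
\begin{enumerate}
\item[(i)] The function $u$ has a continuous representative.
\item[(ii)] If $\Omega\times I=B_1\times(0,1)$ and $\int_{B_1}u(t)\leq K$ for all $t$, then on $B_{1/2}\times[1/2,1)$ the function $u$ has a bound and a modulus of continuity depending only on $K$, $N$, $m$, $p$.
\item[(iii)] If $(v,G)$ is another such pair, then
\begin{equation}\label{kato}
\partial_t(v-u)_+\leq\Delta(v^m-u^m)_++(G-F)\one_{\{v>u\}}+(G-F)_+\one_{\{v=u\}} \quad {\rm in} \ \mathcal D'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $u\in L^{m+1}_{\loc}$.} Let $\zeta$ be a time cut-off and $H=\int\zeta u^m\,dt$. Then
\begin{equation}\label{eqH}
-\Delta H=\int(\zeta'u+\zeta F)\,dt,
\end{equation}
so $|\Delta H|\leq C(1+H)$. The usual elliptic bootstrap gives $H\in C^1(\Omega)$. The function $w(x,t)=\int_t^\infty\zeta u^m\,ds$ satisfies
$$
0\leq w\leq H, \qquad \partial_tw=-\zeta u^m, \qquad -\Delta w=\zeta u+g, \quad |g|\leq C(1+H).
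$$
Let a subscript $\e$ denote mollification in $x$, and take $\eta\in C_c^\infty(\Omega)$. Integration by parts gives
\begin{align*}
\int\eta^2e^{-w_\e}\partial_tw_\e\,\Delta w_\e+\frac12\frac d{dt}\int\eta^2e^{-w_\e}|\nabla w_\e|^2
&=\int e^{-w_\e}|\partial_tw_\e|\Big(2\eta\nabla\eta\cdot\nabla w_\e-\frac12\eta^2|\nabla w_\e|^2\Big)\\
&\leq2\int|\nabla\eta|^2|\partial_tw_\e|.
\end{align*}
After integrating over $I$ we find
$$
\iint\eta^2e^{-w_\e}\zeta(u^m)_\e(\zeta u_\e+g_\e)\leq\frac12\int\eta^2|\nabla H_\e|^2+2\int|\nabla\eta|^2H_\e\leq C.
$$
Since $w$ and $g$ are bounded near the support of $\eta$, Fatou's lemma gives $\iint\eta^2\zeta^2u^{m+1}<\infty$.

\emph{Step 2: approximation by classical solutions.} Now let $\e$ denote mollification in $(x,t)$, and put $b_\e=(u^m)_\e+\e$. By Step 1, $u_\e$ and $b_\e^{1/m}$ tend to $u$ in $L^{m+1}_{\loc}$. Fix a ball $B\Subset\Omega$. Along a sequence $\e\to0$, both also converge in $L^{m+1}(B)$ at almost every time $t_1$. For such a $t_1$ let $Q=B\times(t_1,t_2)\Subset\Omega\times I$. Let $z_\e$ be the positive classical solution \cite{LSU} to
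$$
\partial_tz=\Delta z^m+F_\e \quad {\rm in} \ Q, \qquad z^m=b_\e \quad \hbox{on the parabolic boundary}.
$$
We multiply $\partial_t(z_\e-u_\e)=\Delta(z_\e^m-b_\e)$ by $(-\Delta)^{-1}(z_\e-u_\e)$, with Dirichlet conditions on $\partial B$, and obtain
$$
\iint_Q(z_\e^m-b_\e)(z_\e-u_\e)\leq\frac12\|(z_\e-u_\e)(t_1)\|^2_{H^{-1}(B)}\to0.
$$
By Young's inequality, $z_\e$ is bounded in $L^{m+1}(Q)$. Consequently
$$
\iint_Q|z_\e-u|^{m+1}\leq\iint_Q(z_\e^m-u^m)(z_\e-u)\to0.
$$
Approximate $v$ in the same way, on the same cylinder. Kato's inequality holds for the classical solutions, and \eqref{kato} follows along an almost everywhere convergent subsequence by Fatou's lemma.

\emph{Step 3: boundedness.} Let $k\geq1$ and let $\eta(x,t)\geq0$ vanish near the parabolic boundary of $Q$. Testing the equation of $z=z_\e$ with $\eta^2z^k$ gives
\begin{equation}\label{energy}
\sup_t\int\eta^2z^{k+1}+\iint|\nabla(\eta z^{(m+k)/2})|^2\leq Ck\iint\Big[(|\nabla\eta|^2+\eta|\partial_t\eta|)(1+z^{m+k})+\eta^2F_\e z^k\Big].
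\end{equation}
The H\"older and Sobolev inequalities give, for $j\geq1$,
\begin{equation}\label{sob}
\iint\eta^2z^{m+k+2j/N}\leq C\Big(\sup_t\int_{\{\eta>0\}}z^j\Big)^{2/N}\iint|\nabla(\eta z^{(m+k)/2})|^2.
\end{equation}
Suppose that $z_\e$ is bounded in $L^{m+k}_{\loc}(Q)$. Then $u\in L^{m+k}_{\loc}$, so $F_\e$ is bounded in $L^{(m+k)/m}_{\loc}$ and the right-hand side of \eqref{energy} is bounded. By \eqref{sob} with $j=k+1$, the exponent $m+k$ improves to $m+k+2(k+1)/N$. By induction, $z_\e\to u$ in every $L^r_{\loc}(Q)$, $r<\infty$. Thus \eqref{energy} holds for $u$, with the last term replaced by $C\eta^2(1+u^{m+k})$.

We now run Moser's iteration with $k_i+1=2(1+2/N)^i$. On the usual nested cylinders $Q_i$, the numbers $I_i=1+\iint_{Q_i}u^{m+k_i}$ satisfy $I_{i+1}\leq C^{i+1}I_i^{1+2/N}$. Hence $u\leq CI_0^{1/2}$ on $\bigcap_iQ_i$. In particular, $u$ is locally bounded and $\nabla u^m\in L^2_{\loc}$.

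In case (ii), we integrate only up to an arbitrary time $t'<1$. Take $k=j=1$ and $\eta=\eta_0^L$ in \eqref{energy} and \eqref{sob}, where $0\leq\eta_0\leq1$ is a cut-off. Then
$$
\iint\eta_0^{2L}u^{m+1+2/N}\leq C\iint\eta_0^{2L-2}(1+u^{m+1}).
$$
For $L$ large, Young's inequality absorbs the right-hand side. So $I_0$, and with it the supremum of $u$ on $B_{2/3}\times(1/3,1)$, is bounded in terms of $K$.

Finally, bounded weak solutions to $\partial_tu=\Delta u^m+F$ with bounded $F$ are continuous. Their modulus of continuity depends only on $N$, $m$, the two bounds and the distance to the parabolic boundary \cite{DiB83,Sa83}. This gives (i) and (ii).
\end{proof}

By scaling, part (ii) has the following consequence. Suppose that $0\leq F\leq\Gamma u^p$ in $B(x_0,\ell)\times(t-\theta,t)$ and set $h=(\ell^2/\theta)^{1/(m-1)}$. Then
\begin{equation}\label{smooth}
\Gamma\theta h^{p-1}\leq K \quad{\rm and}\quad \sup_{t-\theta<s<t}\int_{B(x_0,\ell)}u(s)\leq Kh\ell^N \qquad\Longrightarrow\qquad u(x_0,t)\leq C(K)h.
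\end{equation}

We next cross the origin. Call a pair $(u,F)$ of non-negative functions \emph{admissible} in $\real^N\times I$ if $u^m$ and $F$ are locally integrable there, $\partial_tu=\Delta u^m+F$ in $\mathcal D'(\real^N\times I)$, and $F/(1+u^p)$ is locally bounded in $(\real^N\setminus\{0\})\times I$.

\begin{lemma}\label{lem.origin}
If $(u,F)$ is admissible, then $u\in C(I;L^1_{\loc}(\real^N))$. Two admissible pairs satisfy \eqref{kato} in $\mathcal D'(\real^N\times I)$.
\end{lemma}

\begin{proof}
By \eqref{eqH}, $\Delta H\in L^1_{\loc}(\real^N)$. Near the origin, $H$ is therefore a harmonic function plus the Newtonian potential of an integrable function. Since
$$
\e^{-2}\int_{B_\e}|x-y|^{2-N}dx\leq C\min\{1,(\e/|y|)^{N-2}\},
$$
dominated convergence gives $\e^{-2}\int_{B_\e}H\to0$. We may thus insert the factor $1-\chi(x/\e)$ in the test functions for \eqref{kato} and let $\e\to0$. For the same reason, the derivative of $t\mapsto\zeta(t)\int u(t)\chi(x/\e)\,dx$ tends to zero in $L^1(I)$. Hence $\int_{B_\e}u(t)\to0$ locally uniformly in $t$. Together with the continuity of $u$ for $x\neq0$, this proves the first assertion.
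\end{proof}

Besides \eqref{Tmu}, we use the following classical facts on the PME; see also \cite{VPME}.

\begin{itemize}
\item[(P1)] \cite{BC81,BCP84,DK84,Pi82} The continuous non-negative solution $S_t\mu$, $0<t<T(\mu)$, with trace $\mu$ is unique. It is monotone in $\mu$, and $t^{1/(m-1)}S_t\mu$ is non-decreasing in $t$. If $\mu$ has compact support, then $S_t\mu\in L^1\cap L^\infty$ for $t>0$. If $\mu_j\to\mu$ weakly with supports in a fixed ball, then $S_t\mu_j\to S_t\mu$ pointwise.
\item[(P2)] \cite{AC83} $\mu(B(x,R))\leq C\big[R^dt^{-1/(m-1)}+t^{N/2}(S_t\mu)(x)^{1+N(m-1)/2}\big]$, with $C=C(N,m)$.
\item[(P3)] \cite{BCP84} If $\mu(B(x,R))\leq AR^d$ for all $R\geq\ell$, then $(S_t\mu)(x)\leq CA^{2\beta}t^{-\alpha}\ell^{2/(m-1)}$ for $0<t<cA^{1-m}$, with $c$ and $C$ depending only on $N$ and $m$.
\item[(P4)] Let $g(x,t,z)\geq0$ be bounded, measurable and uniformly Lipschitz in $z$, with $g(\cdot,\cdot,0)\in L^1(\real^N\times(s,s'))$. For non-negative data in $L^1\cap L^\infty$ at time $s$, the equation $\partial_tz=\Delta z^m+g(x,t,z)$ has a unique bounded non-negative solution in $C([s,s'];L^1)$. It lies above every bounded, compactly supported subsolution $z$ with smaller data and $\partial_tz$, $\Delta z^m\in L^1$. This is the standard consequence of the $L^1$-contraction property and Gronwall's lemma.
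\end{itemize}

\begin{lemma}\label{lem.below}
Let $(u,F)$ be admissible in $Q_T$ and $[s,s']\subset(0,T)$. Let $z$ be the solution in {\rm(P4)}. If $z(s)\leq u(s)$ and $g(x,t,u)\leq F$ for $s<t<s'$, then $z\leq u$ on $[s,s']$. Moreover, for $0<s<t<T$, $x\neq0$ and $R>0$,
\begin{equation}\label{harnack}
\int_{B(x,R)}u(s)\leq C\left[R^d(t-s)^{-1/(m-1)}+(t-s)^{N/2}u(x,t)^{1+N(m-1)/2}\right].
\end{equation}
\end{lemma}

\begin{proof}
On $\{z\geq u\}$ we have $g(x,t,z)-F\leq C(z-u)$. We test \eqref{kato} with $\chi(x/R)$, let $R\to\infty$ using $z^m\in L^1$, and apply Gronwall's lemma to get $z\leq u$. Taking $g=0$ and data $\min\{\varphi u(s),j\}$, $j\to\infty$, yields
\begin{equation}\label{abovePME}
u(t)\geq S_{t-s}(\varphi u(s)), \qquad \varphi\in C_c(\real^N), \quad 0\leq\varphi\leq1.
\end{equation}
Now \eqref{harnack} follows from (P2).
\end{proof}

\section{Initial traces and a weighted estimate}\label{sec.trace}

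We need the equation with a coefficient $\kappa\geq0$,
\begin{equation}\label{eqk}
\partial_tu=\Delta u^m+\kappa|x|^{-2}u^p,
\end{equation}
whose solutions are understood as admissible pairs. We also fix an exponent $\gamma$ such that
\begin{equation}\label{gamma}
0<\gamma<(N-2)(1-q), \qquad\hbox{and also}\quad \xi_0^{-2}<b:=\frac{N-\gamma}2 \quad {\rm if} \ p=1.
\end{equation}
This is possible. Indeed, for $p=1$ the identity $\frac d{dt}\int U=\int|x|^{-2}U$ at $t=1$ gives
$$
\frac N2\int U(1)=\int|x|^{-2}U(1)>\xi_0^{-2}\int U(1).
$$
We keep the notation $b=(N-\gamma)/2$ for all $p$.

\begin{lemma}\label{lem.trace}
Let $u$ solve \eqref{eqk} in $Q_T$, and let $T'<T$ and $\rho>0$. For $0<t\leq T'$,
\begin{equation}\label{growth}
\int_{B_R}u(t)\leq CR^d \quad (R\geq\rho), \qquad u(x,t)^{m-1}\leq Ct^{2\beta-1}|x|^2 \quad (|x|\geq\rho),
\end{equation}
where $C$ may depend on $u$, $T'$ and $\rho$. Moreover,
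\begin{equation}\label{integr}
\int_0^{T'}\int_{B_\rho}\big(u^m+|x|^{-2-\gamma}u^p\big)<\infty.
\end{equation}
Finally, $u$ has a trace $\mu$ with $T\leq T(\mu)$, we have $u(t)\geq S_t\mu$, and $u(t)-S_t\mu\to0$ in $L^1_{\loc}(\real^N)$ as $t\to0$.
\end{lemma}

\begin{proof}
The first bound in \eqref{growth} is \eqref{harnack} at a fixed point with time coordinate in $(T',T)$. For the second, use \eqref{smooth} with $\theta=t$, $\ell=(t/T')^\beta|x_0|/2$ and $\Gamma=4\kappa|x_0|^{-2}$. Then $h$ and $h\ell^N$ are constant multiples of $t^{-\alpha}|x_0|^{2/(m-1)}$ and $|x_0|^d$, and
$$
\Gamma\theta h^{p-1}\leq Ct^{1-\alpha(p-1)}|x_0|^{-2(m-p)/(m-1)}\leq C.
$$

By \eqref{growth}, $u^m$ is integrable up to $t=0$ on compact sets avoiding the origin. Consider the identity
\begin{equation}\label{weak}
\int u(t)\varphi-\int u(s)\varphi=\int_s^t\int\big(u^m\Delta\varphi+\kappa|x|^{-2}u^p\varphi\big), \qquad \varphi\in C_c^\infty(\real^N).
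\end{equation}
The choice $\varphi=\chi(x/\rho)$ shows that the source is integrable on $B_\rho\times(0,T')$ for every $\rho$. The choice $\varphi=|x|^2\chi(x/\rho)$ then shows the same for $u^m$. We can therefore let $s\to0$ in \eqref{weak}, which gives the trace $\mu$.

It also follows that the Laplacian of $H=\int_0^{T'}u^m\,dt$ is a Radon measure. Hence $H\in L^r_{\loc}$ for all $r<N/(N-2)$. Since $2+\gamma<N-q(N-2)$, H\"older's inequality gives
\begin{equation}\label{Hq}
|x|^{-2-\gamma}H^q\in L^1_{\loc}(\real^N).
\end{equation}
As $\int_0^{T'}u^p\,dt\leq CH^q$, this proves \eqref{integr}.

Letting $s\to0$ in \eqref{abovePME}, we get $u(t)\geq S_t(\varphi\mu)$. As $\varphi\uparrow1$, these functions increase to a distributional solution to the PME in $Q_T$ lying below $u$. It is continuous by Lemma \ref{lem.local}, and by the two-sided bound its trace is $\mu$. Hence $T\leq T(\mu)$ and $u(t)\geq S_t\mu$. The difference $u(t)-S_t\mu$ is non-negative and has zero trace, so it tends to zero in $L^1_{\loc}$.
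\end{proof}

This proves Theorem \ref{th.class}(a). We now use the weight $|x|^{-\gamma}$, whose Laplacian is a negative multiple of $|x|^{-2-\gamma}$. Weighted $L^1$ estimates of this type appear in the theory of fast diffusion; see for example \cite{HK}. Here they allow the diffusion to absorb the source wherever the solution is large. Set
$$
c_\gamma=\gamma(N-2-\gamma), \qquad M=(2/c_\gamma)^{1/(m-p)}, \qquad \phi_\delta=(|x|^2+\delta)^{-\gamma/2}.
$$
A direct calculation gives
\begin{equation}\label{phi}
\Delta\phi_\delta\leq-c_\gamma(|x|^2+\delta)^{-1}\phi_\delta.
\end{equation}
For $v>u\geq0$ we have $v^p-u^p\leq v^{p-m}(v^m-u^m)$, and therefore
\begin{equation}\label{elem}
v^p-u^p-\frac{c_\gamma}2(v^m-u^m)\leq pv^{p-1}(v-u)\one_{\{v\leq M\}}.
\end{equation}

\begin{proposition}\label{prop.weight}
Let $v$ solve \eqref{eq1} and let $u$ solve \eqref{eqk} with $\kappa\geq1$, both in $Q_T$, with traces $\mu_v\leq\mu_u$. Set $y(0)=0$ and
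$$
y(t)=\int(v-u)_+(t)|x|^{-\gamma}dx, \qquad E(t)=\{x:\kappa u^p(x,t)<v^p(x,t), \ v(x,t)\leq M\}.
$$
Then $y(t)\leq C_0t^b$ with $C_0=C_0(N,m,p,\gamma)$, and for $0\leq s<t<T$,
\begin{equation}\label{basic}
y(t)\leq y(s)+\int_s^t\int_{E(t')}pv^{p-1}(v-u)|x|^{-2-\gamma}\,dx\,dt'.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T'<T$ and work on $(0,T']$. Let $0<\omega\leq1$ be smooth and radially non-increasing, with $\omega=1$ on $B_1$ and $\omega=|x|^{-d-1}$ for $|x|\geq2$. For $R\geq1$ put $\omega_R=\omega(\cdot/R)$. Then
$$
\Delta(\phi_\delta\omega_R)\leq\omega_R\Delta\phi_\delta+C|x|^{-2}\phi_\delta\omega_R\one_{\{|x|>R\}}.
$$
By \eqref{growth}, $\phi_\delta\omega_R$ may be used as a test function in \eqref{kato}, and
$$
|x|^{-2}(v^m-u^m)_+\leq Ct^{2\beta-1}(v-u)_+ \qquad {\rm for} \ |x|\geq1.
$$
Since $(v-u)_+\leq v-S_t\mu_v$, Lemma \ref{lem.trace} gives $\int(v-u)_+(s)\phi_\delta\omega_R\to0$ as $s\to0$. So we may also start the time integration at $s=0$.

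Let $\delta\to0$. We use \eqref{phi} and monotone convergence for the diffusion term, and \eqref{integr} and \eqref{growth} for the source. With $y_R=\int(v-u)_+|x|^{-\gamma}\omega_R$ and $y_R(0)=0$, we obtain
\begin{align*}
y_R(t)\leq y_R(s)&+\int_s^t\int_{\{v>u\}}\big[v^p-\kappa u^p-c_\gamma(v^m-u^m)\big]|x|^{-2-\gamma}\omega_R\\
&+C\int_s^t(t')^{2\beta-1}\int_{\{|x|>R\}}(v-u)_+|x|^{-\gamma}\omega_R,
\end{align*}
where $C$ is independent of $R$. Taking $s=0$ shows that $y_R$ is bounded on $(0,T']$.

By \eqref{elem}, the bracket is at most $pv^{p-1}(v-u)\one_E$. Splitting the first integral at $|x|=1$, we get $y_R(t)\leq Ct+C\int_0^t(t')^{2\beta-1}y_R\,dt'$. Thus $y_R$ is bounded independently of $R$, and so is $y$. The last integral then vanishes as $R\to\infty$ by dominated convergence, and \eqref{basic} follows.

Finally, split \eqref{basic} at $|x|=\rho$ to get
$$
y(t)\leq C\rho^{N-2-\gamma}t+C\rho^{-2}\int_0^ty,
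$$
now with $C=C(N,m,p,\gamma)$. Hence $y(t)\leq C\rho^{N-2-\gamma}te^{Ct/\rho^2}$, and we choose $\rho=\sqrt t$.
\end{proof}

\section{Proof of Theorem \ref{th.class}: existence part}\label{sec.exist}

Fix $\mu$ with $T(\mu)>0$, and fix $\tau\in[0,\infty]$. We force the ignition at time $\tau$ by inserting $U_\tau$ in the source. Let $\mu_n$ be the restriction of $\mu$ to $B_n$, and let
$$
g_n(x,t,z)=(|x|^2+n^{-2})^{-1}\min\big\{n,\max\{z,U_\tau(x,t)\}\big\}^p.
$$
Define $u_n(t)=S_t\mu_n$ for $t\leq1/n$, and continue it for $t>1/n$ as the solution in (P4) with $g=g_n$. By Lemma \ref{lem.below}, $u_n$ is non-decreasing in both $n$ and $-\tau$. Denote its limit as $n\to\infty$ by $u^{[\tau]}$, and write $\underline u=u^{[\infty]}$.

The upper bound will come from a modification of $P(x,t)=(S_t\mu)(x)$. For $\e>0$ set
\begin{equation}\label{Ptilde}
\widetilde P(x,t)=A(t)P(x,\varrho(t)), \qquad A(t)=\exp(\e t^{2\beta}), \qquad \varrho(t)=\int_0^tA(s)^{m-1}ds.
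\end{equation}
As long as $\varrho(t)<T(\mu)$, we have
\begin{equation}\label{eqP}
\partial_t\widetilde P=\Delta\widetilde P^m+2\beta\e t^{2\beta-1}\widetilde P, \qquad \widetilde P\geq P.
\end{equation}
The inequality follows from (P1), since $t\leq\varrho(t)\leq tA(t)^{m-1}$.

\begin{proposition}\label{prop.exist}
The function $u^{[\tau]}$ is a solution in $Q_{T(\mu)}$ with trace $\mu$. It satisfies $u^{[\tau]}\geq\max\{\underline u,U_\tau\}$, and $u^{[\tau]}=\underline u$ for $t<\tau$. Every solution with trace $\mu$ lies above $\underline u$.
\end{proposition}

\begin{proof}
Let $T'<T(\mu)$ and choose $\e$ such that $\varrho(T')<T(\mu)$. By \eqref{growth} for $P$, and since $p<m$, there is $R_0$ such that
$$
|x|^{-2}\widetilde P^{p-1}\leq2\beta\e t^{2\beta-1} \qquad {\rm for} \ |x|\geq R_0, \ t\leq T'.
$$
On $\{u_n\geq\widetilde P\}$, the source of $u_n$ minus that of $\widetilde P$ is therefore at most
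$$
|x|^{-2}(u_n^p-\widetilde P^p)+\Psi, \qquad \Psi=|x|^{-2}\big(U^p+\widetilde P^p\one_{B_{R_0}}\big).
$$
By \eqref{integr}, $\Psi|x|^{-\gamma}\in L^1(Q_{T'})$. Also, $u_n\leq P\leq\widetilde P$ for $t\leq1/n$.

Since $u_n$ is bounded and integrable for $1/n\leq t\leq T'$, we may test \eqref{kato} with $\phi_\delta$ and let $\delta\to0$. We use \eqref{elem} and split the resulting integral at $|x|=1$. For $y_n=\int(u_n-\widetilde P)_+|x|^{-\gamma}$ this gives
$$
y_n(t)+\frac{c_\gamma}2\int_0^t\int(u_n^m-\widetilde P^m)_+|x|^{-2-\gamma}\leq C+C\int_0^ty_n, \qquad t\leq T',
$$
with $C$ independent of $n$. By Gronwall's lemma, the left-hand side is bounded independently of $n$. Since $u_n^p\leq1+\widetilde P^p+(u_n^m-\widetilde P^m)_+$, both $u_n^m$ and $|x|^{-2}u_n^p$ are bounded in $L^1(B_R\times(0,T'))$ for each $R$.

By monotone convergence in the weak formulation starting at $t=0$, the limit $u=u^{[\tau]}$ has trace $\mu$ and satisfies
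$$
\partial_tu=\Delta u^m+|x|^{-2}\max\{u,U_\tau\}^p.
$$
This is an admissible pair, and its source dominates that of $U_\tau$. Test \eqref{kato} for $(U_\tau-u)_+$ with a cut-off equal to one near the support of $U_\tau$. As $\int U_\tau(s)\to0$ when $s\to0$, we get $u\geq U_\tau$. Thus $u$ solves \eqref{eq1}.

The relations with $\underline u$ hold already for the approximations. Finally, any solution with trace $\mu$ lies above $S_t\mu_n$ by Lemma \ref{lem.trace}. By Lemma \ref{lem.below} it lies above the approximations of $\underline u$.
\end{proof}

We define
$$
\tau_*(\mu)=\tau(\underline u)\in[0,T(\mu)].
$$

\section{Proof of Theorem \ref{th.class}: uniqueness}\label{sec.uniq}

We first compare solutions after ignition, using the rescaling
$$
u_\lambda(x,t)=\lambda u(x,\lambda^{m-1}t), \qquad \lambda\geq1,
$$
of B\'enilan and Crandall \cite{BC81}. If $u$ solves \eqref{eq1} with trace $\mu$, then $u_\lambda$ solves \eqref{eqk} with $\kappa=\lambda^{m-p}$ and trace $\lambda\mu$. Rescaling and sliding, which go back to \cite{FK80}, are applied to self-similar profiles in \cite{IS23}. For general solutions we replace the analysis of a contact point by Proposition \ref{prop.weight}.

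\begin{proposition}\label{prop.slide}
Let $u$, $v$ be solutions in $Q_T$ with $\mu_v\leq\mu_u$. Assume that $v\geq U$ and that, for some $\delta>0$, we have $u\geq\delta$ on $\{|x|\leq\delta\sqrt t\}$. Then $v\leq u_\lambda$ for all $\lambda\geq1$ and $0<t<\lambda^{1-m}T$.
\end{proposition}

\begin{proof}
Let $y_\lambda$ and $E_\lambda$ be given by Proposition \ref{prop.weight} for $v$ and $u_\lambda$.

\emph{Step 1: a sufficient condition for $v\leq u_\lambda$.} Choose $\xi_1>0$ with $f(\xi_1)>M$. Since $v\geq U$, we have $|x|\geq\xi_1\sqrt t$ on $E_\lambda(t)$. Thus the coefficient
$$
k(x,t)=pt|x|^{-2}v^{p-1}
$$
is at most $k_1=pM^{p-1}\xi_1^{-2}$ there. There are $k_0\in(0,b)$, $\eta>0$ and $R\geq\xi_1$, independent of $\lambda$, such that
\begin{equation}\label{k0}
k\leq k_0 \quad \hbox{at the points of $E_\lambda(t)$ where $v\leq\eta$ or $|x|\geq R\sqrt t$}.
\end{equation}
For $p>1$, take any $k_0\in(0,b)$, then $\eta$ small and $R$ large. For $p=1$, use \eqref{gamma} to take $k_0\in(\xi_0^{-2},b)$, then $0<\eta<f(k_0^{-1/2})$ and $R$ large. In this case $v\leq\eta$ forces $U\leq\eta$, hence $t|x|^{-2}\leq k_0$.

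Call a time $t$ \emph{bad for $\lambda$} if $E_\lambda(t)$ contains a point with $v>\eta$ and $|x|<R\sqrt t$. Fix $\e\in(0,1/4)$ such that $2^{k_0}e^{k_1\e}<2^b$. We claim that $v\leq u_\lambda$ under the following condition:
\begin{equation}\label{crit}
\hbox{for all small $t_0$, the bad times in $[t_0,2t_0]$ lie in an interval of length $\e t_0$}.
\end{equation}
Indeed, \eqref{basic}, \eqref{k0} and Gronwall's lemma then give $y_\lambda(2t_0)\leq2^{k_0}e^{k_1\e}y_\lambda(t_0)$ for small $t_0$. For the remaining $t_0$ they give $y_\lambda(2t_0)\leq2^{k_1}y_\lambda(t_0)$. Hence, for fixed $t$,
$$
y_\lambda(t)\leq C\big(2^{k_0}e^{k_1\e}\big)^jy_\lambda(2^{-j}t)\leq CC_0t^b\big(2^{k_0-b}e^{k_1\e}\big)^j\to0 \qquad {\rm as} \ j\to\infty.
$$

\emph{Step 2: large $\lambda$.} We have $u_\lambda\geq\lambda\delta$ for $|x|\leq\delta\lambda^{(m-1)/2}\sqrt t$, while $u_\lambda<v\leq M$ on $E_\lambda$. So there are no bad times when $\lambda$ is large, and
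$$
\lambda_*=\inf\{\lambda\geq1: v\leq u_{\lambda'} \ \hbox{for all} \ \lambda'\geq\lambda\}
$$
is finite. By continuity, $v\leq w:=u_{\lambda_*}$. It remains to show that $\lambda_*=1$.

\emph{Step 3: sliding.} Suppose that $\lambda_*>1$. We verify \eqref{crit} for $\lambda=\vartheta\lambda_*$ and all $\vartheta<1$ close to one. This contradicts the definition of $\lambda_*$.

Let $4t_0<\lambda_*^{1-m}T$. The change of variables $(x,t)\mapsto(\sqrt{t_0}\,x,t_0t)$ preserves the equations, and we use it to set $t_0=1$. None of the constants below depends on $t_0$. We have
$$
u_\lambda(x,t)=\vartheta w(x,\vartheta^{m-1}t),
$$
and only the points of $\mathcal A=\{\xi_1\leq|x|\leq2R\}$ can make a time $t\in[1,2]$ bad.

By \eqref{harnack}, there is $K=K(\e,R,M,N,m)$ such that
\begin{equation}\label{large}
\int_{B_{3R}}w(s)\geq K \quad\Longrightarrow\quad w(t)\geq2M \ {\rm on} \ \mathcal A \quad {\rm for} \ \e/2\leq t-s\leq2.
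\end{equation}
Let $t_*$ be the first time in $[1/4,2]$ at which $\int_{B_{3R}}w\geq K$, with $t_*=2$ if there is none. Assume that $\vartheta\geq1/2$ and $1-\vartheta^{m-1}\leq\e/4$, and let $t\in[1,2]$.

If $t\geq t_*+\e$, then $\vartheta^{m-1}t-t_*\geq\e/2$. By \eqref{large}, $u_\lambda(t)\geq M$ on $\mathcal A$, so $t$ is not bad.

If $t<t_*$, then $\int_{B_{3R}}w(s)\leq K$ for $1/4\leq s\leq t$. We apply Lemma \ref{lem.local}(ii) on cylinders of a fixed small size, centered at points of $\mathcal A$ and ending at time $t$. It gives
$$
u_\lambda(x,t)\geq w(x,t)-o(1)\geq v(x,t)-o(1) \qquad {\rm as} \ \vartheta\to1,
$$
uniformly in $x\in\mathcal A$, $t$ and $t_0$. Where $v>\eta$ this implies $u_\lambda\geq(1-o(1)/\eta)v$. As $\lambda^{m-p}\to\lambda_*^{m-p}>1$, we get $\lambda^{m-p}u_\lambda^p\geq v^p$ at these points once $\vartheta$ is close to one. Again $t$ is not bad.

All the bad times in $[1,2]$ thus lie in $[t_*,t_*+\e]$, which is \eqref{crit}.
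\end{proof}

We next find what triggers the ignition. We use subsolutions of Barenblatt shape, as in the study of blow-up for $1<p<m$ in \cite{SGKM}.

\begin{lemma}\label{lem.sub}
There is $C_*=C_*(N,m,p)\geq1$ with the following property. Let $u$ be a solution in $Q_T$, let $x_0\in\real^N$, and let $h$, $\ell$ be positive $C^1$ functions on $[s,s']\subset(0,T)$ such that
\begin{equation}\label{condsub}
\max\Big\{\frac{h'}h,\frac{\ell'}\ell\Big\}\leq\frac{h^{m-1}}{\ell^2}, \qquad \ell^2\geq C_*(|x_0|+\ell)^2h^{m-p}.
\end{equation}
If $u(s)\geq h(s)$ on $B(x_0,\ell(s))$, then for $s\leq t\leq s'$,
$$
u(x,t)\geq z(x,t):=h(t)\left(1-|x-x_0|^2/\ell(t)^2\right)_+^{1/(m-1)}.
$$
\end{lemma}

\begin{proof}
Put $k=1/(m-1)$, $Y=1-|x-x_0|^2/\ell^2$, $D=h^{m-1}/\ell^2$ and $\Gamma=(|x_0|+\ell)^{-2}$. Where $Y>0$, \eqref{condsub} gives
\begin{align*}
\frac{\partial_tz-\Delta z^m-\Gamma z^p}{hY^{k-1}}
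&=\Big[\frac{h'}h+2N(k+1)D\Big]Y+2k(1-Y)\Big[\frac{\ell'}\ell-2(k+1)D\Big]-\Gamma h^{p-1}Y^{1+k(p-1)}\\
&\leq D\Big\{[1+2N(k+1)]Y-2k(1-Y)-C_*Y^{1+k(p-1)}\Big\}.
\end{align*}
For $C_*$ large, the last expression is non-positive for all $Y\in(0,1]$. Moreover, $z^m$ is $C^1$, the functions $\partial_tz$ and $\Delta z^m$ are integrable, and $\Gamma\leq|x|^{-2}$ on the support of $z$. So $z$ is a subsolution in (P4) for $g=\min\{|x|^{-2},n\}\min\{z,n\}^p$ with $n$ large. Lemma \ref{lem.below} concludes the proof.
\end{proof}

Set $h_1=(4/(9C_*))^{1/(m-p)}<1$. Let $\Theta(h)=h^{1-p}$ if $p>1$, and $\Theta(h)=1+\ln(1/h)$ if $p=1$.

\begin{lemma}\label{lem.ign}
There are $K_1$ and $C_1$, depending only on $N$, $m$, $p$, with the following property. Let $u$ be a solution in $Q_T$, and let $0<s<T$, $r>0$, $|x_0|\leq r$, $0<h\leq h_1$ and $\ell=2r(h/h_1)^{(m-p)/2}$. Then
$$
\int_{B(x_0,\ell)}u(s)\geq K_1h\ell^N \quad\Longrightarrow\quad \tau(u)\leq s+C_1r^2\Theta(h).
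$$
\end{lemma}

\begin{proof}
We first show that $\tau(u)\leq s'$ whenever $u(s')$ is bounded below by a positive constant on some ball $B_\rho$. Apply Lemma \ref{lem.sub} with center at the origin, a small constant height $h_0\leq h_1$, and radius $(\rho^2+h_0^{m-1}(t-s'))^{1/2}$. It follows that $u(x,s'+t)\geq\delta$ for $|x|\leq\delta\sqrt t$ and some $\delta>0$. Proposition \ref{prop.slide}, with $v=U$ and $\lambda=1$, gives $u(\cdot,s'+\cdot)\geq U$, as claimed.

Now let the mass condition hold. We may assume that $s+C_1r^2\Theta(h)<T$, with $C_1$ as large as required below. Put
$$
s_1=s+\ell^2h^{1-m}=s+4h_1^{p-m}r^2h^{1-p}.
$$
For $x\in B(x_0,\ell)$, inequality \eqref{harnack} with $R=2\ell$ gives $K_1\leq C[2^d+(u(x,s_1)/h)^{1+N(m-1)/2}]$. Thus $u(s_1)\geq h$ on $B(x_0,\ell)$ if $K_1=C(2^d+1)$.

For $t\geq s_1$ define
$$
h'(t)=cr^{-2}h(t)^p, \quad h(s_1)=h, \qquad \ell(t)=2r(h(t)/h_1)^{(m-p)/2},
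$$
up to the time $s'$ at which $h(s')=h_1$. The first condition in \eqref{condsub} holds if $c=c(N,m,p)$ is small. The second holds because $|x_0|+\ell(t)\leq3r$ and $\ell(t)^2=9C_*r^2h(t)^{m-p}$. Also, $s'-s\leq C_1r^2\Theta(h)$. Since $\ell(s')=2r$, Lemma \ref{lem.sub} bounds $u(s')$ from below on $B_{r/2}$. Hence $\tau(u)\leq s'$.
\end{proof}

Before the ignition time, the mass condition must therefore fail at all small scales.

\begin{lemma}\label{lem.before}
Let $v$ be a solution in $Q_T$ and $0<t_1<\tau(v)$. Then the measures $v(s)\,dx$, $0<s\leq t_1$, satisfy \eqref{flat} with constants independent of $s$, and $v(x,s)\to0$ as $x\to0$. Moreover, $v\leq u$ for $t\leq t_1$ whenever $u$ is a solution in $Q_T$ with $\mu_v\leq\mu_u$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{1,\tau(v)-t_1\}$. We use Lemma \ref{lem.ign} for small $r$, and Proposition \ref{prop.weight} with $\kappa=1$.

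\emph{Case $p>1$.} Take $h=Ar^{2/(p-1)}$, with $A\geq1$ and $C_1A^{1-p}<\delta$. Then $\ell$ is a constant multiple of $r^\nu$, with $\ell\geq r^\nu$. Lemma \ref{lem.ign} yields $\int_{B(x_0,\ell)}v(s)<K_1h\ell^N=Cr^{\nu d}$ for $|x_0|\leq r$, which is \eqref{flat}.

Next apply \eqref{smooth} with $r=|x_0|$ small, $\theta=t\leq t_1$, $\ell=(t/t_1)^\beta r^\nu\leq r/2$ and $\Gamma=4r^{-2}$. The height in \eqref{smooth} is then a multiple of $t^{-\alpha}r^{2/(p-1)}$. Its product with $\ell^N$ is a multiple of $r^{\nu d}$, and $\Gamma\theta h^{p-1}\leq Ct^{1-\alpha(p-1)}$. Therefore
$$
v(x,t)\leq Ct^{-\alpha}|x|^{2/(p-1)} \qquad \hbox{for small $|x|$ and $t\leq t_1$}.
$$
It follows that $|x|^{-2}v^{p-1}\leq Ct^{-\alpha(p-1)}$ on $E(t)$. As $\alpha(p-1)<1$, \eqref{basic} and Gronwall's lemma give $y=0$ on $[0,t_1]$.

\emph{Case $p=1$.} Take $h=e^{-a/r^2}$ with $C_1a<\delta$. By Lemma \ref{lem.ign}, each ball of radius $\ell$ centered in $B_r$ carries a mass less than $K_1h\ell^N$. At most $C(r/\ell)^N$ of these balls cover $B_r$. So $\int_{B_r}v(s)\leq Cr^Nh\leq e^{-a/r^2}$ for small $r$. Then \eqref{smooth} with $\theta=\ell=|x_0|^2$ gives $v(x_0,s)\leq C|x_0|^{2/(m-1)}$ for fixed $s$ and small $|x_0|$.

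Summing over dyadic annuli, we find $\int_{B_r}|x|^{-2-\gamma}v(s)\leq e^{-a/(2r^2)}$ for small $r$. If $y(s)=0$, splitting \eqref{basic} at $|x|=r$ gives
$$
y(t)\leq\int_s^t\big(e^{-a/(2r^2)}+r^{-2}y\big)\,dt', \qquad {\rm hence} \qquad y(t)\leq r^2e^{(t-s-a/2)/r^2}, \quad s\leq t\leq t_1.
$$
Letting $r\to0$ shows that $y(t)=0$ for $t-s\leq a/2$. Starting from $s=0$, finitely many such steps cover $[0,t_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.class}]
Part (a) is in Lemma \ref{lem.trace}.

In (c), the two conditions are clearly necessary. Assume that they hold, and put $\tau=\tau(v)$. By Lemma \ref{lem.before}, $v\leq u$ for $t<\tau$. If $\tau<T$, the solutions $v(\cdot,\tau+\cdot)$ and $u(\cdot,\tau+\cdot)$ have ordered traces, by hypothesis if $\tau=0$ and by continuity in $L^1_{\loc}$ otherwise. Both lie above $U$, since $\tau(u)\leq\tau$. Proposition \ref{prop.slide} gives $v\leq u$ for $t>\tau$.

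For (b), let $u$ be a solution in $Q_T$ with trace $\mu$. Since $u\geq\underline u$, we have $\tau(u)\leq\min\{\tau_*(\mu),T\}$. The map $u\mapsto\tau(u)$ is injective by (c). Conversely, let $\tau\leq\min\{\tau_*(\mu),T\}$. By Proposition \ref{prop.exist}, $u^{[\tau]}\geq U_\tau$. For $t<\tau$, Lemma \ref{lem.before} gives $u^{[\tau]}(x,t)=\underline u(x,t)\to0$ as $x\to0$. The restriction of $u^{[\tau]}$ to $Q_T$ therefore has ignition time $\tau$. So the map is onto, and every solution is the restriction of some $u^{[\tau]}$.
\end{proof}

We record one more consequence of Lemma \ref{lem.ign}:
\begin{equation}\label{finite}
\hbox{every solution $u\not\equiv0$ in $Q_\infty$ has $\tau(u)<\infty$}.
\end{equation}
Indeed, if $u(x_0,s)>0$ with $x_0\neq0$, the mass condition holds for $r=|x_0|$ and $h$ small.

\begin{proof}[Proof of Corollary \ref{cor.ss}]
The $U_s$ realize every ignition time with zero trace, so there are no other solutions with zero trace. If $u$ has trace $\mu$, then
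\begin{equation}\label{scal}
u^{(R)}(x,t)=u(Rx,R^2t)
\end{equation}
is a solution with trace $\mu^{(R)}(E)=R^{-N}\mu(RE)$ and ignition time $\tau(u)/R^2$. By Theorem \ref{th.class} and \eqref{finite}, a non-trivial $u$ is self-similar if and only if $\mu^{(R)}=\mu$ for all $R$ and $\tau(u)=0$. Each such $\mu$ has $T(\mu)=\infty$ by \eqref{Tmu}, so it is the trace of exactly one such solution. If the profile has compact support, then $\mu$ is concentrated at the origin, and homogeneity forces $\mu=0$.
\end{proof}

\section{Proof of Theorem \ref{th.flat}}\label{sec.flat}

If $\tau_*(\mu)>0$, then $\underline u(s)$ satisfies \eqref{flat} uniformly for small $s$, by Lemma \ref{lem.before}. The masses of open balls are lower semicontinuous under weak convergence, so $\mu$ is flat.

Conversely, let $\mu$ be flat and let $u_n$ be the approximations of $\underline u$ from Section \ref{sec.exist}. We show that $\underline u$ does not ignite at once.

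\medskip

\noindent\textbf{The case $p>1$.} There is $A$ such that $\mu(B(x,R))\leq AR^d$ whenever $x\neq0$ and $R\geq|x|^\nu$. For $R\leq r_0^\nu$ this is \eqref{flat} with $r=R^{1/\nu}$. For larger $R$ it follows from \eqref{Tmu}, since $|x|\leq R^{1/\nu}\leq CR$. By (P3),
$$
P(x,t)\leq Ct^{-\alpha}|x|^{2/(p-1)} \qquad \hbox{for all $x\neq0$ and all small $t$}.
$$
The function $\widetilde P$ in \eqref{Ptilde} with $\e=1$ obeys a bound of the same form. Since $p<m$, for small $t$ we have
$$
|x|^{-2}\widetilde P^{p-1}\leq Ct^{-\alpha(p-1)}\leq2\beta t^{-\alpha(m-1)}=2\beta t^{2\beta-1}.
$$
By \eqref{eqP} and Lemma \ref{lem.below}, $u_n\leq\widetilde P$ on a time interval independent of $n$. On this interval $\underline u(x,t)\to0$ as $x\to0$, so $\tau_*(\mu)>0$.

\medskip

\noindent\textbf{The case $p=1$.} By \eqref{flat}, $J_0=\int_{B_2}e^{a/|x|^2}d\mu$ is finite for some new, smaller $a\in(0,1)$. For $n\geq4$ and $t\leq\min\{a,T(\mu)\}/2$ set
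$$
r_n(x)=(|x|^2+n^{-2})^{1/2}, \qquad \psi_n=\chi(x)e^{(a-t)/r_n^2}, \qquad J_n(t)=\int u_n(t)\psi_n(t).
$$
The function $J_n$ is continuous and $J_n(0+)\leq J_0$. The source of $u_n$ is at most $r_n^{-2}u_n$, while $\partial_t\psi_n=-r_n^{-2}\psi_n$. Hence
$$
J_n'\leq\int u_n^m\Delta\psi_n\leq C\int_{B_{1/4}}u_n^mr_n^{-6}\psi_n+C\int_{B_2}\underline u^m.
$$

Suppose that $J_n\leq J_0+1$ on $(0,t)$. Let $|x_0|\leq1/4$ and $r=r_n(x_0)\leq1/2$. On $B(x_0,r/2)$ we have $r/2\leq r_n\leq3r/2$. So up to time $t$ the mass of $u_n$ in this ball is at most $(J_0+1)e^{-2a/(9r^2)}$. Apply \eqref{smooth} with $\theta=tr^2$, $\ell=t^\beta r^4$ and $\Gamma=4r^{-2}$. Then $h^{m-1}=t^{2\beta-1}r^6$ and $h\ell^N=r^{4N+6/(m-1)}$, so its hypotheses hold with $K$ independent of $n$, $x_0$ and $t$. We obtain
$$
u_n^{m-1}(t)\leq Ct^{2\beta-1}r_n^6 \qquad {\rm on} \ B_{1/4}.
$$
Consequently, as long as $J_n\leq J_0+1$,
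$$
J_n(t)\leq J_0+Ct^{2\beta}+C\int_0^t\int_{B_2}\underline u^m.
$$
By \eqref{integr}, the right-hand side is less than $J_0+1$ on an interval $(0,t_1]$ independent of $n$. By continuity, $J_n\leq J_0+1$ on the whole of this interval. In the limit, $\int_{B_1}\underline u(t)e^{a/(2|x|^2)}dx<\infty$ for $t\leq t_1$. Thus $\tau_*(\mu)\geq t_1$, and Theorem \ref{th.flat} is proved.

\section{The singularity and the large time behavior}\label{sec.asympt}

\begin{proof}[Proof of Theorem \ref{th.sing}]
The case $t<\tau(u)$ is in Lemma \ref{lem.before}. For the other case, we shift time so that $\tau(u)=0$. The lower bound follows from $u\geq U$ and \eqref{beh.f}.

Proposition \ref{prop.slide} with $v=u$ shows that $t^{1/(m-1)}u(x,t)$ is non-decreasing in $t$. Let $t<t'<T$, let $\zeta$ be a time cut-off supported in $(t,t')$ with $\int\zeta=1$, and let $H=\int\zeta u^m\,ds$. Then
\begin{equation}\label{uH}
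U(x,t)^m\leq H(x), \qquad u(x,t)^m\leq(t'/t)^{m/(m-1)}H(x).
\end{equation}
Fix $\e>0$. By \eqref{eqH} and Jensen's inequality, for small $\rho$,
$$
-\Delta H\leq CH^{1/m}+|x|^{-2}H^q\leq(1+\e)|x|^{-2}H^q \qquad {\rm in} \ B_{2\rho}.
$$
Let $a=(1+2\e)a_*$, $\Lambda=K+a\ln(\rho/|x|)$ and $W=\Lambda^{1/(1-q)}$. Since $a_*=(1-q)/(N-2)$,
$$
-\Delta W=\Big[1+2\e-\frac{qa^2}{(1-q)^2\Lambda}\Big]|x|^{-2}W^q\geq(1+\e)|x|^{-2}W^q \qquad {\rm in} \ \mathcal D'(B_\rho)
$$
if $K$ is large. We also take $K>(1+\e)/c_\gamma$, and so large that $W>H$ on $\partial B_\rho$.

The function $D=(H-W)_+$ has compact support in $B_\rho$. By the elliptic Kato inequality, $-\Delta D\leq(1+\e)|x|^{-2}(H^q-W^q)_+$. Testing with $\phi_\delta$ and letting $\delta\to0$, we get
$$
c_\gamma\int_{B_\rho}|x|^{-2-\gamma}D\leq(1+\e)\int_{B_\rho}|x|^{-2-\gamma}(H^q-W^q)_+\leq\frac{1+\e}K\int_{B_\rho}|x|^{-2-\gamma}D.
$$
The middle integral is finite as in \eqref{Hq}, hence so is the first. Therefore $D=0$, that is, $H\leq W$ in $B_\rho$. We insert this in \eqref{uH}, let $x\to0$, and then let $\e\to0$ and $t'\downarrow t$.
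\end{proof}

\begin{proof}[Proof of Theorem \ref{th.asympt}]
Let $u\not\equiv0$ and $\mu(B_R)=o(R^N)$. By \eqref{finite}, $\tau=\tau(u)<\infty$. In the notation \eqref{scal}, we must show that $u^{(R)}(\cdot,1)\to U(\cdot,1)$ as $R\to\infty$. Put $\|\mu\|=\sup_{\rho\geq1}\rho^{-N}\mu(B_\rho)$, so that $\|\mu^{(R)}\|\to0$. Any sequence tending to infinity has a subsequence $(R_j)$ with $\sum_j\|\mu^{(R_j)}\|<\infty$.

The measures $\overline\mu_k=\sum_{j\geq k}\mu^{(R_j)}$ decrease to zero, and $T(\overline\mu_k)=\infty$. Let $W_k$ be the solution with trace $\overline\mu_k$ and ignition time zero. By Theorem \ref{th.class}(c), the $W_k$ decrease and
$$
U_{\tau/R_k^2}\leq u^{(R_k)}\leq W_k.
$$
By dominated convergence, the limit of $W_k$ is a solution. It lies above $U$, and its trace is below every $\overline\mu_k$, hence zero. By Corollary \ref{cor.ss} it equals $U$. The convergence is locally uniform for $x\neq0$ by Lemma \ref{lem.local}(ii). It holds in $L^r_{\loc}$ at $t=1$ because $W_1(\cdot,1)$ has only a logarithmic singularity, by Theorem \ref{th.sing}. The same then holds for $u^{(R_k)}(\cdot,1)$, and the claim follows.

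Conversely, assume \eqref{conv}, so that $u\not\equiv0$. Let $|\xi|>\xi_0$ and $0<\rho<1$. Letting $s\to0$ in \eqref{harnack} with $x=\sqrt t\,\xi$ and $R=\rho\sqrt t$, we find
$$
\limsup_{t\to\infty}t^{-N/2}\mu\big(B(\sqrt t\,\xi,\rho\sqrt t)\big)\leq C\rho^d.
$$
Cover the annulus $\{2\xi_0\leq|\xi|\leq4\xi_0\}$ by $C\rho^{-N}$ balls of radius $\rho$ centered in it, and let $\rho\to0$. Since $d>N$, we get $\mu(B_{2R}\setminus B_R)=o(R^N)$. Summation over dyadic annuli gives $\mu(B_R)=o(R^N)$.

Finally, a bounded, compactly supported function lies below $U(\cdot,\tau')$ for some $\tau'>0$, by \eqref{beh.f}. Theorem \ref{th.class}(c) then gives
\begin{equation}\label{sandwich}
U_\tau(x,t)\leq u(x,t)\leq U(x,t+\tau').
\end{equation}
The function $U$ lies between the same bounds. So for $t>\tau$,
$$
\|u(t)-U(t)\|_1\leq\|U(1)\|_1\big[(t+\tau')^{N/2}-(t-\tau)^{N/2}\big]=O(t^{N/2-1}). \qedhere
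$$
\end{proof}

\section*{Extensions, comments and open problems}

$\bullet$ \emph{The class of solutions.} For bounded, compactly supported data, \eqref{sandwich} and Lemma \ref{lem.trace} show that all our solutions belong to $C([0,\infty);L^1(\real^N))$ and are weak solutions in the sense of \cite{IS23}. Non-uniqueness for flat data is therefore not caused by enlarging the class. The rate $O(1/t)$ in Theorem \ref{th.asympt} is attained by the delayed solutions $U_s$, $0<s<\infty$.

\medskip

$\bullet$ \emph{The value of $\tau_*(\mu)$.} We have determined when this time is positive, and Lemma \ref{lem.ign} bounds it from above. We do not compute it. It is a waiting time of the minimal solution, and we do not expect a general formula.

\medskip

$\bullet$ \emph{Other weights and dimensions.} The dichotomy in Theorem \ref{th.flat} suggests that, for $-2<\sigma<0$ and $1<p<p_G$, the positivity condition of \cite{IL25} can be replaced by a necessary and sufficient flatness condition. We have not proved this. Nor have we treated $N\leq2$, where $|x|^{-2}$ is not locally integrable.

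\begin{thebibliography}{99}

\bibitem{AE86}
J. Aguirre and M. Escobedo, \emph{A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions}, Ann. Fac. Sci. Toulouse Math., \textbf{8} (1986/87), 175--203.

\bibitem{AdB91}
D. Andreucci and E. DiBenedetto, \emph{On the Cauchy problem and initial traces for a class of evolution equations with strongly nonlinear sources}, Ann. Scuola Norm. Sup. Pisa, \textbf{18} (1991), 363--441.

\bibitem{AC83}
D. G. Aronson and L. A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc., \textbf{280} (1983), 351--366.

\bibitem{BG84}
P. Baras and J. Goldstein, \emph{The heat equation with a singular potential}, Trans. Amer. Math. Soc., \textbf{284} (1984), 121--139.

\bibitem{BBM26}
R. Ben Belgacem and M. Majdoub, \emph{Critical decay and amplitude threshold for a porous medium equation with a singular weighted source}, arXiv:2611.06318.

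\bibitem{BC81}
Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BCP84}
Ph. B\'enilan, M. G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\real^N$ under optimal conditions on initial values}, Indiana Univ. Math. J., \textbf{33} (1984), 51--87.

\bibitem{DK84}
B. E. J. Dahlberg and C. E. Kenig, \emph{Non-negative solutions of the porous medium equation}, Comm. Partial Differential Equations, \textbf{9} (1984), 409--437.

\bibitem{DK93}
B. E. J. Dahlberg and C. E. Kenig, \emph{Weak solutions of the porous medium equation}, Trans. Amer. Math. Soc., \textbf{336} (1993), 711--725.

\bibitem{dPV90}
A. de Pablo and J. L. V\'azquez, \emph{The balance between strong reaction and slow diffusion}, Comm. Partial Differential Equations, \textbf{15} (1990), 159--183.

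\bibitem{DiB83}
E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J., \textbf{32} (1983), 83--118.

\bibitem{FK80}
A. Friedman and S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc., \textbf{262} (1980), 551--563.

\bibitem{GMPS}
G. Grillo, M. Muratori, T. Petitt and N. Simonov, \emph{A porous medium equation with rough weights: sharp Widder theory}, arXiv:2506.08159.

\bibitem{HK}
K. M. Hui and S. Kim, \emph{Asymptotic large time behavior of singular solutions of the fast diffusion equation}, arXiv:1508.01980.

\bibitem{ILS25}
R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Large time behavior for a quasilinear diffusion equation with weighted source}, arXiv:2504.05546.

\bibitem{IL25}
R. G. Iagar and Ph. Lauren\c{c}ot, \emph{A parabolic Hardy-H\'enon equation with quasilinear degenerate diffusion}, arXiv:2503.03343.

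\bibitem{IMS}
R. G. Iagar, A. I. Mu\~noz and A. S\'anchez, \emph{Self-similar solutions preventing finite time blow-up for reaction-diffusion equations with singular potential}, arXiv:2111.04806.

\bibitem{IS20}
R. G. Iagar and A. S\'anchez, \emph{Instantaneous and finite time blow-up of solutions to a reaction-diffusion equation with Hardy-type singular potential}, J. Math. Anal. Appl., \textbf{491} (2020), 124244.

\bibitem{IS23}
R. G. Iagar and A. S\'anchez, \emph{A special self-similar solution and existence of global solutions for a reaction-diffusion equation with Hardy potential}, J. Math. Anal. Appl., \textbf{517} (2023), 126588; arXiv:2204.10054.

\bibitem{IMSa}
K. Ishige, N. Miyake and R. Sato, \emph{Initial traces and solvability of porous medium equation with power nonlinearity}, arXiv:2507.11826.

\bibitem{LSU}
O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Uraltseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

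\bibitem{LM26}
M. Loayza and M. Majdoub, \emph{Uniqueness and comparison for a singular parabolic equation with a concave nonlinearity}, arXiv:2611.31119.

\bibitem{Pi82}
M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal., \textbf{6} (1982), 175--187.

\bibitem{Sa83}
P. E. Sacks, \emph{Continuity of solutions of a singular parabolic equation}, Nonlinear Anal., \textbf{7} (1983), 387--409.

\bibitem{SGKM}
A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in quasilinear parabolic equations}, de Gruyter, 1995.

\bibitem{VPME}
J. L. V\'azquez, \emph{The porous medium equation. Mathematical theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
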